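\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{fullpage}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\T}{\mathbb T}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\cC}{\mathcal C}
\newcommand{\cD}{\mathcal D}
\newcommand{\cE}{\mathcal E}
\newcommand{\cL}{\mathcal L}
\newcommand{\cN}{\mathcal N}
\newcommand{\jp}[1]{\langle #1\rangle}
\newcommand{\nm}[1]{\lVert #1\rVert}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\curl}{curl}
\DeclareMathOperator{\diag}{diag}

\begin{document}

\title[Localized partial dissipation]{Stabilization from an Arbitrary Open Set:
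Global Existence for Quasilinear Systems with Localized Partial Dissipation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Small smooth solutions of quasilinear hyperbolic systems can break down in
finite time. In Kawashima's theory this is prevented by a partial dissipation
that acts at every point. We prove that on $\T^d$, in every dimension, the
dissipation may be cut off to an arbitrarily small open set, for almost every
velocity of the background state relative to that set. No geometric control
condition is imposed. Small smooth solutions are global and decay faster than
any power of time. The theorem applies to the compressible Euler equations with
friction, to the 3D Navier--Stokes--Fourier equations, and to the 3D inviscid
MHD equations near a Diophantine magnetic field, with all the dissipation
confined to a small ball.
\end{abstract}
\maketitle

\section{Introduction and Main Results}

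The purpose of this paper is to show that dissipation in an arbitrarily small
region can keep a multi-dimensional hyperbolic flow smooth everywhere and for
all time. On $\T^d=(\R/2\pi\Z)^d$, $d\ge1$, we consider the system
\begin{equation}\label{sys}
A_0(U)(\partial_tU+V\cdot\nabla U)+\sum_{j=1}^dA_j(U)\partial_jU
+\cC^*\big(a(x)B(U)\cC U\big)=a(x)G(U,\cC U).
\end{equation}
Here $U=U(t,x)\in\R^n$ is the perturbation of a constant state, $V\in\R^d$ is a
constant velocity, and $a\ge0$ is a cutoff function. The operator
$\cC=\cC_0+\sum_j\cC_j\partial_j$ has constant real $n'\times n$ coefficients,
and $\cC^*$ is its formal adjoint. It selects the quantities that are dissipated
directly. Order zero corresponds to friction or relaxation, and order one to
viscosity, heat conduction or resistivity. For a Galilean invariant model, $V$
is the velocity of the background flow. In general, the change of variable
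$x\mapsto x+Vt$ turns \eqref{sys} into a system without drift whose dissipative
region moves with velocity $-V$.

\vskip .1in
The problem lies between two classical theories. The first concerns partially
dissipative systems with $a\equiv1$. Without dissipation, compressible flows
form singularities \cite{Sid}. Under the condition of Shizuta and Kawashima
\cite{Kaw,SK}, small smooth solutions are global \cite{Kaw,HN,STW,Yong}.
Beauchard and Zuazua \cite{BZ} identified this condition with the Kalman rank
condition. On the torus, Diophantine conditions make it possible to treat some
systems that violate it. Examples are the incompressible MHD equations studied
by Chen, Zhang and Zhou \cite{CZZ} and the inviscid compressible MHD equations
studied by Wu, Xu and Zhai \cite{WXZ}; see also \cite{QSWX}. In these works the
dissipation is present at every point.

\vskip .1in
The second theory concerns linear waves with localized damping. Uniform decay is
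governed by the geometric control condition, which asks that every ray meet the
damping region \cite{RT,BLR}. On flat tori the scalar wave equation still decays
polynomially, with a loss of derivatives, when this condition fails
\cite{BH,AL,Kle}.

\vskip .1in
Much less is known when the two difficulties occur together. Crin-Barat, De
Nitti and Zuazua \cite{CDZ} proved decay for locally and partially dissipated
systems that are linear, one-dimensional and damped outside a bounded interval.
They point out that a cutoff mixes frequencies and so obstructs the Fourier
methods of the first theory. Quasilinear scalar wave equations with localized
damping have been treated under geometric conditions \cite{Nak,ZY}. Further
results deal with variable damping coefficients \cite{CSZ,Sug} and with
exponential stabilization from the boundary \cite{Yang}. To our knowledge, it has
remained open whether global existence for quasilinear systems in dimension
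$d\ge2$ survives when the dissipation is confined to a small ball. This is so
even for the compressible Euler and Navier--Stokes equations. We answer the
question affirmatively for almost every $V$, and we show that the answer is
negative for some $V$.

\vskip .1in
We now list the assumptions. The cutoff satisfies
\begin{equation}\label{cut}
a\ge0,\qquad a\not\equiv0,\qquad a^{1/j}\in C^\infty(\T^d)
\quad\text{for every integer } j\ge1.
\end{equation}
The usual bump functions have this property. More generally, if $\chi$ is smooth
and positive somewhere, one may take $a=e^{-1/\chi}$ on $\{\chi>0\}$ and $a=0$
elsewhere. Thus every nonempty open set equals $\{a>0\}$ for some $a$ as in
\eqref{cut}. Set
\[
A(\xi)=A_0(0)^{-1}\sum_{j=1}^d\xi_jA_j(0),\qquad
\cC(\xi)=\cC_0+i\sum_{j=1}^d\xi_j\cC_j .
\]
\begin{itemize}
\item[(H1)] The functions $A_0,\dots,A_d,B,G$ are smooth near the origin. The
matrices $A_0,\dots,A_d$ are symmetric, $A_0(0)>0$, $B(0)+B(0)^T>0$, and
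$G(U,Z)=O(|U|^2+|Z|^2)$.
\item[(H2)] There are $c>0$ and $r\ge0$ such that, for all
$k\in\Z^d\setminus\{0\}$ and $z\in\mathbb C^n$,
\[
\sum_{j=0}^{n-1}\big|\cC(k)A(k/|k|)^jz\big|\ge c|k|^{-r}|z|.
\]
\item[(H3)] A smooth vector-valued function $q(U)$ is given, with $q(0)=0$ and
$\ker q'(0)\cap\ker\cC_0=\{0\}$.
\end{itemize}
Assumption (H2) is the Kalman condition, with a polynomial loss allowed. The
function $q$ lists the conserved densities. We call a smooth datum $U_0$
\emph{admissible} if its smooth solution satisfies
\begin{equation}\label{adm}
\int_{\T^d}q(U(t,x))\,dx=0
\end{equation}
for as long as it exists. When $\int q(U)\,dx$ is conserved, this just means that
$U_0$ carries the same mass, momentum and so on as the background state. If
$\cC_0$ is injective, one can take $q=0$.

\vskip .1in
Let $\lambda_1(k),\dots,\lambda_n(k)$ be the eigenvalues of $A(k)$, which are
real, and write $\jp k=(1+|k|^2)^{1/2}$. The velocity is required to satisfy a
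Diophantine condition: for some $\gamma,\sigma>0$,
\begin{equation}\label{dio}
\big|V\cdot(k-l)+\lambda_i(k)-\lambda_j(l)\big|
\ge\frac{\gamma}{\jp k^{\sigma}\jp{k-l}^{\sigma}}
\quad\text{for all } k\ne l \text{ in }\Z^d,\ 1\le i,j\le n.
\end{equation}
For each $\sigma>d$, almost every $V$ satisfies \eqref{dio} with some $\gamma>0$;
see Lemma \ref{ae}, which also gives explicit examples. The condition does not
involve $a$, $\cC$, $B$ or $G$. We write $\nm\cdot_s$ for the norm of
$H^s(\T^d)$ and $\nm\cdot=\nm\cdot_0$. Our main result is the following.

\begin{theorem}\label{main}
Assume \eqref{cut}, {\rm(H1)--(H3)} and \eqref{dio}. Let
\[
\mu=2r+\sigma+3,\qquad s_0=\lfloor d/2\rfloor+3,\qquad
N_0=\lceil 3s_0+2\mu\rceil .
\]
There is $\varepsilon>0$ such that, for every admissible
$U_0\in C^\infty(\T^d)$ with $\nm{U_0}_{N_0}\le\varepsilon$, the system
\eqref{sys} has a unique solution $U\in C^\infty([0,\infty)\times\T^d)$ with
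$U(0)=U_0$. For every integer $N\ge N_0$, every $0\le s\le N$ and every $t\ge0$,
\begin{equation}\label{decay}
\nm{U(t)}_s\le C_N\nm{U_0}_N\,(1+t)^{-\frac{N-s}{2\mu}}.
\end{equation}
\end{theorem}

The choice $\cC=B=I$, $G=0$ shows that every quasilinear symmetric hyperbolic
system is stabilized by damping in any open set, for almost every $V$. The
theorem also covers the partial dissipation of fluid mechanics. Consider the
Euler equations with localized friction,
\begin{equation}\label{euler}
\partial_t\rho+\dv(\rho u)=0,\qquad
\rho(\partial_tu+u\cdot\nabla u)+\nabla p(\rho)=-a(x)\rho(u-V),
\end{equation}
where $p$ is smooth and $p'(1)>0$. On $\T^3$, consider also
\begin{equation}\label{mhd}
\left\{\begin{aligned}
&\partial_t\rho+\dv(\rho u)=0,\\
&\rho(\partial_tu+u\cdot\nabla u)+\nabla(R\rho\theta)
  =\dv(2\nu a\,\mathbb Du)+\curl b\times b,\\
&c_v\rho(\partial_t\theta+u\cdot\nabla\theta)+R\rho\theta\dv u
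  =\dv(\kappa a\nabla\theta)+2\nu a|\mathbb Du|^2+\eta a|\curl b|^2,\\
&\partial_tb-\curl(u\times b)=-\curl(\eta a\curl b),\qquad \dv b=0 .
\end{aligned}\right.
\end{equation}
Here $R,c_v,\kappa>0$ and $\nu,\eta\ge0$ are constants, and $\mathbb Du$ is the
trace-free symmetric gradient. Outside the support of $a$, these are the
equations of an ideal gas or an ideal plasma.

\begin{corollary}\label{cor}
In each case below, almost every $V$ has the following property. For every $a$
satisfying \eqref{cut}, smooth perturbations of the stated constant solution
that are small in a fixed Sobolev space give global smooth solutions, and the
perturbation obeys \eqref{decay}.
\begin{itemize}
\item[(i)] System \eqref{euler} on $\T^d$ near $(1,V)$, for data with the same
mass.
\item[(ii)] System \eqref{mhd} with $b\equiv0$ and $\nu>0$ near $(1,V,1)$, for
data with the same mass, momentum and energy.
\item[(iii)] System \eqref{mhd} with $\nu+\eta>0$ near $(1,V,1,\bar b)$, for data
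with the same mass, momentum, energy and mean magnetic field. Here $\bar b$
satisfies $|\bar b\cdot k|\ge c|k|^{-r_0}$ on $\Z^3\setminus\{0\}$ for some
$c,r_0>0$.
\end{itemize}
\end{corollary}

For $\nu=0$ and $a\equiv1$, global stability in case (iii) is the theorem of
\cite{WXZ}, proved there with a lower Sobolev index. Case (iii) shows that
resistivity and heat conduction are only needed in a small ball.

\begin{remark}
The geometric control condition does fail in this setting. In \eqref{euler}, let
$d\ge2$ and $p'(1)=1$, and let $a$ vanish on a slab $\{x_1\in I\}$. The acoustic
rays have velocities $V+\xi$ with $|\xi|=1$. If $|V_1|<1$, the rays in the slab
with $\xi_1=-V_1$ never leave it.
\end{remark}

\begin{remark}
Section \ref{sec:nec} shows that (H2) is necessary for polynomial decay of the
linearized system. It also shows that some velocities must be excluded, since
for them arbitrarily small smooth data form shocks in \eqref{euler}. We do not
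claim that $\mu$ and $N_0$ are optimal. The smoothness of the roots of $a$ is
used only in the high-order estimate, and we do not know whether $a\in C^\infty$
would suffice.
\end{remark}

The proof has to overcome two obstacles. First, the energy identity controls
$\cC U$ only where $a>0$, and a wave packet can stay away from this set for an
arbitrarily long time. In Fourier variables, a Sobolev norm of $a\cC U$ is a
quadratic form whose diagonal blocks are those of a dissipation acting on the
whole torus. Its off-diagonal blocks are just as large, and they are responsible
for the cancellation where $a=0$. However, along the free flow these blocks
oscillate with the frequencies on the left of \eqref{dio}. They are therefore
time derivatives, at the cost of finitely many derivatives. This leads to a
bounded self-adjoint operator $K$ such that
\begin{equation}\label{i1}
\frac{d}{dt}\jp{KU,U}+c\nm U_{-\mu}^2\le C\nm{a^{1/2}\cC U}^2+C\nm U_{s_0}^4 .
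\end{equation}
Thus all of $U$ is dissipated on all of $\T^d$, in a weak norm.

\vskip .1in
Second, derivatives do not commute with $a$. The commutators are linear in $U$,
so smallness of the data does not help, and \eqref{i1} is too weak to absorb
them. We place a weight $a^{j/2N}$ on the derivatives of order $j$ and
interpolate. This pushes the whole linear error down to order one:
\begin{equation}\label{i2}
\frac{d}{dt}E_N\le C\nm U_{s_0}E_N+C\nm U_1^2,\qquad E_N\approx\nm U_N^2 .
\end{equation}
Interpolation between $H^{-\mu}$ and $H^N$ then gives algebraic decay, which is
fast enough to close \eqref{i2}.

\vskip .1in
Several of these devices have a history. The diagonal part of $K$ is a
compensating matrix in the sense of \cite{SK,BZ}. Its off-diagonal part solves
the homological equation of the averaging method, used for wave operators in
\cite{Wei,Sj}. Control theory has long used a background flow, or a moving control
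region, to reach modes that do not propagate \cite{Cor,EGG,CRZ,LLTT}. Bounds for
the derivatives of a damping by powers of the damping appear in \cite{BH,AL}. The
final step, which interpolates a weak dissipation against a high norm, is the
one used in \cite{GT,CZZ,WXZ}.

\vskip .1in
Section \ref{sec:l2} collects preliminary facts and the $L^2$ estimate. Section
\ref{sec:w} proves the weighted interpolation inequality. Section \ref{sec:high}
establishes \eqref{i2} and local existence, and Section \ref{sec:diss}
establishes \eqref{i1}. Theorem \ref{main} and Corollary \ref{cor} are proved in
Sections \ref{sec:pf} and \ref{sec:cor}. Section \ref{sec:nec} examines the
hypotheses.

\section{Preliminaries and the $L^2$ estimate}\label{sec:l2}

This section fixes the normalizations and derives the basic energy inequality.
We use the normalized measure on $\T^d$, write $\jp{\cdot,\cdot}$ for the $L^2$
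product, and set $\nm f_s^2=\sum_k\jp k^{2s}|\hat f(k)|^2$. The following Moser
inequalities are standard.

\begin{lemma}[{\cite[Chapter 2]{Maj}}]\label{moser}
Let $m\ge1$ be an integer and $|\alpha|\le m$. Then
\begin{align*}
\nm{fg}_m&\le C\big(\nm f_{L^\infty}\nm g_m+\nm g_{L^\infty}\nm f_m\big),\\
\nm{[\partial^\alpha,f]g}&\le C\big(\nm{\nabla f}_{L^\infty}\nm g_{m-1}
 +\nm g_{L^\infty}\nm{\nabla f}_{m-1}\big).
\end{align*}
If $\Phi$ is smooth on a closed ball centered at $0$, $\Phi(0)=0$, and $f$ takes
its values in this ball, then $\nm{\Phi(f)}_m\le C\nm f_m$.
\end{lemma}

We next check that \eqref{dio} is typical.

\begin{lemma}\label{ae}
If $\sigma>d$, then almost every $V\in\R^d$ satisfies \eqref{dio} for some
$\gamma>0$. If the entries of $A_0(0),\dots,A_d(0)$ are algebraic and $p$ is a
sufficiently large prime, then every nonzero rational multiple of
$(2^{1/p},2^{2/p},\dots,2^{d/p})$ satisfies \eqref{dio} for some
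$\gamma,\sigma>0$.
\end{lemma}

\begin{proof}
Let $V$ range over a fixed ball. Since $|k-l|\ge1$, the inequality in \eqref{dio}
with given $i,j,k,l$ fails on a set of measure at most
$C\gamma\jp k^{-\sigma}\jp{k-l}^{-\sigma}$. For $\sigma>d$ these bounds sum to at
most $C\gamma$. Letting $\gamma\to0$ proves the first claim.

For the second, let the entries generate a number field of degree $n_0$, and take
$p>\max(d,n_0n^2)$. The number $\lambda_i(k)-\lambda_j(l)$ has degree at most
$n_0n^2$. The number $V\cdot(k-l)$ is an irrational element of
$\mathbb Q(2^{1/p})$, so it has degree $p$. Their sum $\zeta$ is therefore
nonzero, and its degree is at most $\sigma:=pn_0n^2$. A fixed integer multiple of
$\zeta$ is an algebraic integer, and all its conjugates are
$O(\jp k+\jp l)=O(\jp k\jp{k-l})$. The product of these conjugates has modulus at
least one, which gives \eqref{dio}.
\end{proof}

Take $A_0(0)^{1/2}U$ as the new unknown and multiply \eqref{sys} by
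$A_0(0)^{-1/2}$. All the hypotheses are preserved, so we may assume $A_0(0)=I$.
Then
\[
H(k)=(V\cdot k)I+A(k)
\]
is real symmetric. We denote by $H$ the corresponding self-adjoint Fourier
multiplier. Note that $H^{s_0}\subset W^{2,\infty}$ and that $H^{s_0-2}$ is an
algebra. Fix $\delta_0\in(0,1)$ and $c_0>0$ such that the bound
\begin{equation}\label{small}
\nm{U(t)}_{s_0}\le\delta_0
\end{equation}
keeps $(U,\cC U)$ in a closed ball on which the coefficients are smooth,
$|A_0(U)-I|\le\frac12$, and $Z\cdot B(U)Z\ge c_0|Z|^2$ for all $Z\in\R^{n'}$. We
will reduce $\delta_0$ once more in Lemma \ref{dt}. It never depends on the order
$N$ of the estimates.

\begin{proposition}\label{l2}
Let $U$ be a smooth solution of \eqref{sys} satisfying \eqref{small}. Then
\begin{equation}\label{l2e}
\frac{d}{dt}\nm U^2+2c_0\nm{a^{1/2}\cC U}^2\le C\nm U_{s_0}^3 ,
\end{equation}
and $F:=\partial_tU+iHU$ satisfies
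\begin{equation}\label{Fb}
\nm F_{-1}\le C\nm{a^{1/2}\cC U}+C\nm U_{s_0}^2 .
\end{equation}
\end{proposition}

\begin{proof}
We have $F=-\cC^*(aB(0)\cC U)+\cN$, where
\begin{align*}
\cN={}&-(A_0(U)-I)(\partial_t+V\cdot\nabla)U-\sum_j(A_j(U)-A_j(0))\partial_jU\\
&-\cC^*\big(a(B(U)-B(0))\cC U\big)+aG(U,\cC U).
\end{align*}
The equation gives $\nm{\partial_tU}_{L^\infty}\le C\nm U_{W^{2,\infty}}$. Hence
$\nm\cN\le C\nm U_{s_0}^2$, and \eqref{Fb} follows. Since $H$ is self-adjoint,
$\frac{d}{dt}\nm U^2=2\jp{F,U}$, which yields \eqref{l2e}.
\end{proof}

\section{A weighted interpolation inequality}\label{sec:w}

This section provides the inequality that controls the commutators with $a$. The
weight may vanish on an arbitrary closed set.

\begin{lemma}\label{wi}
Let $g\in C^\infty(\T^d)$ be nonnegative and let $N\ge1$. For every $\epsilon>0$
there is $C_\epsilon$ such that, for all smooth $f$,
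\[
\sum_{j=0}^{N-1}\nm{g^j\nabla^jf}\le\epsilon\nm{g^N\nabla^Nf}+C_\epsilon\nm f .
\]
\end{lemma}

\begin{proof}
Put $J_j=\nm{g^j\nabla^jf}$, with $J_0=\nm f$. For $j\ge1$, an integration by
parts gives
\[
J_j^2\le C\int_{\T^d}|\nabla^{j-1}f|
\big(g^{2j}|\nabla^{j+1}f|+g^{2j-1}|\nabla^jf|\big)dx
\le CJ_{j-1}(J_{j+1}+J_j).
\]
Thus $J_j\le\epsilon J_{j+1}+C_\epsilon J_{j-1}$ for every $\epsilon>0$. We claim
that
\begin{equation}\label{chain}
J_j\le\epsilon J_{j+1}+C_\epsilon J_0\quad\text{for every }\epsilon>0 .
\end{equation}
This is trivial for $j=0$. Suppose it holds for $j-1$. Insert it in the preceding
inequality, with a parameter so small that the resulting coefficient of $J_j$ is
at most $\frac12$. This gives \eqref{chain} for $j$. Applying \eqref{chain} for
$j=N-1,N-2,\dots,1$ proves the lemma.
\end{proof}

We will take $g=a^{1/2N}$, which is smooth by \eqref{cut}. Since $a=g^{2N}$, the
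Leibniz rule gives
\begin{equation}\label{flat}
|\partial^\beta a|\le Cg^{2N-|\beta|}=Ca^{1/2}g^{N-|\beta|},\qquad|\beta|\le N .
\end{equation}

\section{High-order energy estimates and local existence}\label{sec:high}

In this section we prove \eqref{i2}, both for \eqref{sys} and for its Galerkin
approximations. Let $P$ be the identity or the projection $P_L$ onto the
frequencies $|k|\le L$. Write $Z=\cC U$ and $\tilde A_j=A_j+V_jA_0$, and set
\[
\cL(U)=\sum_j\tilde A_j(U)\partial_jU+\cC^*(aB(U)Z)-aG(U,Z).
\]
We consider smooth solutions of
\begin{equation}\label{gal}
P\big(A_0(U)\partial_tU+\cL(U)\big)=0,\qquad U=PU .
\end{equation}
For an integer $N\ge s_0$, define
\[
E_N=\sum_{|\alpha|\le N}\jp{A_0(U)\partial^\alpha U,\partial^\alpha U},\qquad
\cD_N=\sum_{|\alpha|\le N}\nm{a^{1/2}\partial^\alpha Z}^2,\qquad
Y=\nm U_{s_0}.
\]
Under \eqref{small} we have $E_N\approx\nm U_N^2$ and $Y\le1$. The constants below
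may depend on $N$, but not on $P$.

\begin{proposition}\label{high}
Every smooth solution of \eqref{gal} that satisfies \eqref{small} obeys
\begin{equation}\label{highe}
\frac{d}{dt}E_N+c_0\cD_N\le CYE_N+C\nm U_1^2 .
\end{equation}
\end{proposition}

We first bound the time derivative.

\begin{lemma}\label{dt}
Under the same assumptions,
\[
\nm{\partial_tU}_{L^\infty}\le CY,\qquad
\nm{\partial_tU}_{N-1}\le C\big(\nm U_N+\cD_N^{1/2}\big).
\]
\end{lemma}

\begin{proof}
The function $w=\partial_tU$ satisfies
\begin{equation}\label{weq}
w=-P\cL(U)-P\big((A_0(U)-I)w\big).
\end{equation}
In the algebra $H^{s_0-2}$ this gives
$\nm w_{s_0-2}\le CY+C\delta_0\nm w_{s_0-2}$. We reduce $\delta_0$ so that the
last term is absorbed. This proves the first bound.

For $|\alpha|\le N$, Lemma \ref{moser} gives
$\nm{[\partial^\alpha,aB(U)]Z}\le C\nm U_N$. Therefore $\nm{aB(U)Z}_N$, and with
it $\nm{\cL(U)}_{N-1}$, is at most $C(\nm U_N+\cD_N^{1/2})$. Now apply
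$\partial^\alpha$ with $|\alpha|\le N-1$ to \eqref{weq}. By Lemma \ref{moser},
\[
\nm{\partial^\alpha w}\le C\nm{\cL(U)}_{N-1}+\tfrac12\nm{\partial^\alpha w}
+C\nm w_{N-2}+C\nm w_{L^\infty}\nm U_{N-1}.
\]
We sum over $\alpha$ and use
$\nm w_{N-2}\le\epsilon\nm w_{N-1}+C_\epsilon\nm w$. Since
$\nm w\le CY\le C\nm U_N$, the second bound follows.
\end{proof}

\begin{proof}[Proof of Proposition \ref{high}]
Let $|\alpha|\le N$. Apply $\partial^\alpha$ to \eqref{gal} and pair with
$\partial^\alpha U$. The projection drops out, and the symmetry of the matrices
gives
\begin{equation}\label{id}
\frac12\frac{d}{dt}\jp{A_0\partial^\alpha U,\partial^\alpha U}
+\jp{aB\partial^\alpha Z,\partial^\alpha Z}=I_1+I_2+I_3+I_4,
\end{equation}
where
\begin{align*}
I_1&=\frac12\Big\langle\Big(\partial_tA_0+\sum_j\partial_j\tilde A_j\Big)
 \partial^\alpha U,\partial^\alpha U\Big\rangle
 -\sum_j\jp{[\partial^\alpha,\tilde A_j]\partial_jU,\partial^\alpha U},\\
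I_2&=-\jp{[\partial^\alpha,A_0]\partial_tU,\partial^\alpha U},\qquad
I_3=\jp{\partial^\alpha(aG),\partial^\alpha U},\qquad
I_4=-\jp{[\partial^\alpha,aB]Z,\partial^\alpha Z}.
\end{align*}
Lemmas \ref{moser} and \ref{dt} yield
\begin{equation}\label{I12}
|I_1|+|I_2|\le CY\big(\nm U_N+\cD_N^{1/2}\big)\nm U_N .
\end{equation}

To estimate $I_3$, put $W=(U,Z)$. Then $\nm W_{W^{1,\infty}}\le CY$ and
$\nm W_{N-1}\le C\nm U_N$. Since $G$ vanishes to second order,
$\nm{G(W)}_{N-1}\le CY\nm U_N$. This bounds every term in the Leibniz expansion
of $\partial^\alpha(aG)$, except $a\partial^\alpha G$ when $|\alpha|=N$. In that
case write $\partial^\alpha=\partial^{\alpha'}\partial_j$, so that
\[
a\,\partial^\alpha G(W)=aG'(W)\partial^\alpha W
+a[\partial^{\alpha'},G'(W)]\partial_jW .
\]
Because $|G'(W)|\le CY$, the first term has norm at most
$CY(\nm U_N+\cD_N^{1/2})$. The second has norm at most $CY\nm U_N$, by Lemma
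\ref{moser} with $m=N-1$. Hence $I_3$ also satisfies the bound \eqref{I12}.

The term $I_4$ contains the linear commutator. We expand
\[
[\partial^\alpha,aB]Z
=\sum_{\beta\le\alpha}\binom\alpha\beta\partial^\beta a\,
 [\partial^{\alpha-\beta},B]Z
+\sum_{0\ne\beta\le\alpha}\binom\alpha\beta\partial^\beta a\,
 B\,\partial^{\alpha-\beta}Z .
\]
In the first sum, $|\partial^\beta a|\le Ca^{1/2}$ by \eqref{flat}, and
$\nm{[\partial^{\alpha-\beta},B]Z}\le CY\nm U_N$. In the second sum,
$j=|\alpha-\beta|$ is at most $N-1$, and \eqref{flat} gives
$|\partial^\beta a|\le Ca^{1/2}g^j$. We attach the factor $a^{1/2}$ to
$\partial^\alpha Z$ and apply Lemma \ref{wi} to $f=Z$. Since $g^N=a^{1/2}$,
\begin{align*}
|I_4|&\le C\cD_N^{1/2}\Big(Y\nm U_N+\sum_{j=0}^{N-1}\nm{g^j\nabla^jZ}\Big)\\
&\le C\cD_N^{1/2}\big(Y\nm U_N+\epsilon\cD_N^{1/2}+C_\epsilon\nm U_1\big).
\end{align*}
Finally we sum \eqref{id} over $\alpha$. The second term on the left contributes
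at least $c_0\cD_N$. Taking $\epsilon$ small and using Young's inequality, we
obtain \eqref{highe}.
\end{proof}

Since \eqref{sys} may be parabolic in one region and hyperbolic in another, we
include the local theory.

\begin{lemma}\label{local}
There is $\delta_1\in(0,\delta_0)$ such that every smooth $U_0$ with
$\nm{U_0}_{s_0}\le\delta_1$ generates a unique smooth solution of \eqref{sys} on
$[0,1]$. This solution satisfies \eqref{small}.
\end{lemma}

\begin{proof}
The operator $P_LA_0(U)P_L$ is positive definite on the range of $P_L$. So
\eqref{gal} with $P=P_L$ and $U(0)=P_LU_0$ is an ordinary differential equation.
As long as \eqref{small} holds and $t\le1$, \eqref{highe} gives
$\nm{U(t)}_N\le C_N\nm{U_0}_N$ for every $N\ge s_0$. Taking $N=s_0$ and
$\delta_1$ small, we see that \eqref{small} persists on $[0,1]$. By Lemma
\ref{dt}, both $U$ and $\partial_tU$ are then bounded in every Sobolev space,
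uniformly in $L$. A subsequence converges in $C([0,1];H^N)$ for every $N$, and
the limit is a smooth solution.

The difference $w$ of $U$ and another smooth solution satisfies
\[
A_0(U)\partial_tw+\sum_j\tilde A_j(U)\partial_jw+\cC^*(aB(U)\cC w)
=f_1+\cC^*(af_2),
\]
with $|f_1|\le C(|w|+a|\cC w|)$ and $|f_2|\le C|w|$. Pairing with $w$ and
absorbing $\nm{a^{1/2}\cC w}$ gives $\frac{d}{dt}\jp{A_0w,w}\le C\nm w^2$.
Uniqueness follows.
\end{proof}

\section{The dissipation of $U$ on the whole torus}\label{sec:diss}

This section converts the local and partial dissipation of Proposition \ref{l2}
into a dissipation of the entire solution. It is the only part of the proof that
uses (H2), (H3) and \eqref{dio}.

\begin{proposition}\label{diss}
There is a bounded self-adjoint operator $K$ on $L^2(\T^d;\mathbb C^n)$ such that
every smooth solution of \eqref{sys} satisfying \eqref{adm} and \eqref{small}
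obeys
\begin{equation}\label{disse}
\frac{d}{dt}\jp{KU,U}+c\nm U_{-\mu}^2\le C\nm{a^{1/2}\cC U}^2+C\nm U_{s_0}^4 .
\end{equation}
\end{proposition}

We use (H2) in the following integrated form.

\begin{lemma}\label{gram}
For $k\in\Z^d\setminus\{0\}$ and $z\in\mathbb C^n$,
\[
\int_0^1\big|\cC(k)e^{-isA(k/|k|)}z\big|^2ds\ge c|k|^{-2r}|z|^2 .
\]
\end{lemma}

\begin{proof}
Let $f(s)=\cC(k)e^{-isA(k/|k|)}z$. By the Cayley--Hamilton theorem, each component
of $f$ solves a monic linear differential equation of order $n$. Its coefficients
are constants that lie in a compact set independent of $k$. For a scalar solution
of such an equation, the $L^2(0,1)$ norm depends continuously on the coefficients
and the Cauchy data, and it is positive when the data are nonzero. By compactness
and homogeneity,
\[
\int_0^1|f|^2ds\ge c\sum_{j=0}^{n-1}|f^{(j)}(0)|^2
=c\sum_{j=0}^{n-1}\big|\cC(k)A(k/|k|)^jz\big|^2 .
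\]
The claim now follows from (H2).
\end{proof}

\begin{proof}[Proof of Proposition \ref{diss}]
Let $m=r+\sigma+3$, so that
\begin{equation}\label{exps}
m+r=\mu,\qquad 2m-2-\sigma=\mu+1 .
\end{equation}
By Plancherel's theorem,
\begin{equation}\label{M}
\nm{a\cC U}_{-m}^2=\sum_{k,l\in\Z^d}\hat U(k)^*M_{kl}\hat U(l),\qquad
M_{kl}=w(k,l)\,\cC(k)^*\cC(l),
\end{equation}
where
\[
w(k,l)=\sum_{h\in\Z^d}\jp h^{-2m}\,\overline{\hat a(h-k)}\,\hat a(h-l).
\]
Clearly $M_{kl}^*=M_{lk}$. Keeping only the term $h=k$, we find
\begin{equation}\label{wlow}
w(k,k)\ge\hat a(0)^2\jp k^{-2m},\qquad \hat a(0)=\int_{\T^d}a\,dx>0 .
\end{equation}
On the other hand, $\jp h^{-2m}\le C\jp k^{-2m}\jp{h-k}^{2m}$ and $\hat a$ decays
rapidly. Also $|\cC(k)||\cC(l)|\le C\jp k^2\jp{k-l}$. Hence, for every $J$,
\begin{equation}\label{Mup}
|M_{kl}|\le C_J\jp k^{2-2m}\jp{k-l}^{-J}.
\end{equation}
We define $K$ by $\widehat{KU}(k)=\sum_lK_{kl}\hat U(l)$, with the following
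blocks.

\smallskip
\emph{The off-diagonal blocks.} Write
$H(k)=\sum_{j=1}^n\omega_j(k)\Pi_j(k)$, where
$\omega_j(k)=V\cdot k+\lambda_j(k)$ and the $\Pi_j(k)$ are the projections onto
the vectors of an orthonormal eigenbasis. For $k\ne l$, set
\[
K_{kl}=\sum_{j,j'=1}^n
\frac{\Pi_j(k)M_{kl}\Pi_{j'}(l)}{i\big(\omega_j(k)-\omega_{j'}(l)\big)}.
\]
The denominators do not vanish, by \eqref{dio}. We have $K_{kl}^*=K_{lk}$ and
\begin{equation}\label{hom}
i\big(H(k)K_{kl}-K_{kl}H(l)\big)=M_{kl},\qquad k\ne l .
\end{equation}
No regularity of $\Pi_j(k)$ in $k$ is needed, so the eigenvalues may cross.

\smallskip
\emph{The diagonal blocks.} For $k\ne0$, set
\begin{gather*}
X_k(s)=e^{isA(k/|k|)}M_{kk}e^{-isA(k/|k|)},\\
K_{kk}=-\frac1{|k|}\int_0^1(1-s)X_k(s)\,ds,\qquad
\Gamma_k=\int_0^1X_k(s)\,ds .
\end{gather*}
Set also $K_{00}=0$ and $\Gamma_0=M_{00}$. These matrices are Hermitian. For
$k\ne0$ we have $i[H(k),X_k]=|k|X_k'$, so an integration by parts in $s$ gives
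\begin{equation}\label{hom0}
i[H(k),K_{kk}]=M_{kk}-\Gamma_k .
\end{equation}
This identity is trivial for $k=0$. By Lemma \ref{gram}, \eqref{wlow} and
\eqref{exps},
\begin{equation}\label{Gam}
z^*\Gamma_kz\ge c\jp k^{-2\mu}|z|^2\quad(k\ne0),\qquad
z^*\Gamma_0z\ge c|\cC_0z|^2 .
\end{equation}

\smallskip
\emph{The bound on $K$.} From \eqref{dio}, \eqref{Mup} and \eqref{exps} we obtain,
for all $k,l$ and $J$,
\[
|K_{kl}|\le C_J\jp k^{-\mu-1}\jp{k-l}^{-J}.
\]
Since $\jp k^s\le C\jp l^s\jp{k-l}^{|s|}$, Young's convolution inequality yields
\begin{equation}\label{Kb}
\nm{Kf}_{s+\mu+1}\le C_s\nm f_s,\qquad s\in\R .
\end{equation}
In particular, $K$ is bounded and self-adjoint on $L^2$.

\smallskip
\emph{The dissipation inequality.} Recall that
$\partial_t\hat U(k)=-iH(k)\hat U(k)+\hat F(k)$. Therefore
\[
\frac{d}{dt}\jp{KU,U}
=\sum_{k,l}\hat U(k)^*\,i\big(H(k)K_{kl}-K_{kl}H(l)\big)\hat U(l)
+2\operatorname{Re}\jp{KU,F}.
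\]
Inserting \eqref{hom}, \eqref{hom0} and \eqref{M}, we reach the exact identity
\begin{equation}\label{key}
\frac{d}{dt}\jp{KU,U}+\sum_k\hat U(k)^*\Gamma_k\hat U(k)
=\nm{a\cC U}_{-m}^2+2\operatorname{Re}\jp{KU,F}.
\end{equation}
By \eqref{adm} and Taylor's formula, $|q'(0)\hat U(0)|\le C\nm U^2$. Then (H3)
gives $|\hat U(0)|\le C|\cC_0\hat U(0)|+C\nm U^2$. Together with \eqref{Gam},
this shows that
\[
\sum_k\hat U(k)^*\Gamma_k\hat U(k)\ge c\nm U_{-\mu}^2-C\nm U^4 .
\]
On the right of \eqref{key} we have $\nm{a\cC U}_{-m}\le C\nm{a^{1/2}\cC U}$.
Moreover, \eqref{Kb} with $s=-\mu$ and \eqref{Fb} give
\[
|\jp{KU,F}|\le\nm{KU}_1\nm F_{-1}
\le C\nm U_{-\mu}\big(\nm{a^{1/2}\cC U}+\nm U_{s_0}^2\big).
\]
Young's inequality now yields \eqref{disse}.
\end{proof}

\section{The proof of Theorem \ref{main}}\label{sec:pf}

We now combine the three propositions in a continuity argument.

\begin{proof}[Proof of Theorem \ref{main}]
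We may assume $U_0\ne0$. Let $U$ be a smooth solution on $[0,T]$ with admissible
datum, and suppose that
\begin{equation}\label{boot}
\sup_{0\le t\le T}\nm{U(t)}_{N_0}\le\delta ,
\end{equation}
where $\delta\le\delta_1$ is fixed below. No constant will depend on $T$.

For a small fixed $\epsilon_1>0$, the functional
\[
\cE=\nm U^2+\epsilon_1\jp{KU,U}
\]
is equivalent to $\nm U^2$. After reducing $\epsilon_1$, \eqref{l2e} and
\eqref{disse} give
\[
\cE'+c\nm U_{-\mu}^2\le C\nm U_{s_0}^3 .
\]
Since $s_0=\frac23(-\mu)+\frac13(3s_0+2\mu)$, interpolation shows that
$\nm U_{s_0}^3\le\nm U_{-\mu}^2\nm U_{N_0}$. We fix $\delta$ so small that the
right side is absorbed. Then
\begin{equation}\label{lyap}
\cE'+c\nm U_{-\mu}^2\le0 .
\end{equation}

Let $N\ge N_0$, and put
\[
X=\sup_{0\le t\le T}\nm{U(t)}_N,\qquad
\tau=\big(X/\nm{U_0}\big)^{2\mu/N}\ge1 .
\]
Interpolation gives $\nm U^{1+\mu/N}\le\nm U_{-\mu}X^{\mu/N}$. Thus \eqref{lyap}
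implies
\[
\cE'+cX^{-2\mu/N}\cE^{1+\mu/N}\le0 .
\]
Integrating this inequality, we find $\cE(t)\le CX^2(\tau+t)^{-N/\mu}$. A further
interpolation gives
\begin{equation}\label{dec}
\nm{U(t)}_s\le C_NX(\tau+t)^{-\frac{N-s}{2\mu}},\qquad0\le s\le N .
\end{equation}

We use \eqref{dec} twice. First take $N=N_0$ and $s=s_0$. Since $N_0-s_0>2\mu$,
\eqref{boot} gives
\[
\int_0^T\nm U_{s_0}\,dt\le C\delta .
\]
Next take any $N\ge N_0$ and $s=1$. Since $N-1\ge2\mu$ and $\tau\ge1$,
\[
\int_0^T\nm U_1^2\,dt\le C_NX^2\tau^{-1}
=C_NX^{2-2\mu/N}\nm{U_0}^{2\mu/N}.
\]
We insert these two bounds in \eqref{highe}, with $P=I$, and apply Gr\"onwall's
lemma:
\[
X^2\le C_N\nm{U_0}_N^2+C_NX^{2-2\mu/N}\nm{U_0}^{2\mu/N}.
\]
The power of $X$ on the right is less than two. By Young's inequality,
\begin{equation}\label{top}
\sup_{0\le t\le T}\nm{U(t)}_N\le C_N\nm{U_0}_N,\qquad N\ge N_0 .
\end{equation}

Choose $\varepsilon=\delta/(2C_{N_0})$, where $C_{N_0}\ge1$ is the constant in
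\eqref{top}. Then \eqref{top} improves \eqref{boot} from $\delta$ to $\delta/2$.
By continuity and Lemma \ref{local}, the smooth solution exists and satisfies
\eqref{boot} for every $T$. Finally, \eqref{decay} follows from \eqref{dec} and
\eqref{top}.
\end{proof}

\section{The proof of Corollary \ref{cor}}\label{sec:cor}

It remains to put the fluid systems in the form \eqref{sys} and to verify
(H1)--(H3). We write $v=u-V$. In each case the matrices $A_j$ do not depend on
$V$, so Lemma \ref{ae} provides a set of velocities of full measure.

\begin{proof}[Proof of Corollary \ref{cor}]
(i) Let $U=(\rho-1,v)$ and multiply the mass equation by $p'(\rho)/\rho$. We
obtain \eqref{sys} with
\[
A_0=\diag\big(p'(\rho)/\rho,\ \rho I\big),\qquad \cC U=v,\qquad B=\rho I,\qquad
G=0 .
\]
For $z=(z_\rho,z_v)$ and $|\xi|=1$, we have $\cC_0z=z_v$ and
$\cC_0A(\xi)z=p'(1)z_\rho\xi$. So (H2) holds with $r=0$. The conserved density
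$q=\rho-1$ satisfies (H3).

\smallskip
(iii) We replace the last line of \eqref{mhd} by
\begin{equation}\label{ind}
\partial_tb+u\cdot\nabla b-b\cdot\nabla u+b\dv u
=-\curl(\eta a\curl b)+\nabla(a\dv b).
\end{equation}
For a smooth solution, $\phi=\dv b$ then satisfies
$\partial_t\phi+\dv(u\phi)=\Delta(a\phi)$. Hence
\[
\frac{d}{dt}\nm\phi^2+2\nm{a^{1/2}\nabla\phi}^2
=\int_{\T^3}(\Delta a-\dv u)\phi^2\,dx .
\]
Thus $\dv b=0$ is propagated, and solutions of the modified system with
divergence-free initial field solve \eqref{mhd}.

Let $h=b-\bar b$ and $U=(\rho-1,v,\theta-1,h)$. Multiply the mass equation by
$R\theta/\rho$ and the temperature equation by $1/\theta$. Since
$\curl b\times b=b\cdot\nabla b-\frac12\nabla|b|^2$, the first-order part is
symmetric, with
\[
A_0=\diag\big(R\theta/\rho,\ \rho I,\ c_v\rho/\theta,\ I\big).
\]
We also have
$\theta^{-1}\dv(a\nabla\theta)=\dv(a\theta^{-1}\nabla\theta)
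+a\theta^{-2}|\nabla\theta|^2$. The system therefore has the form \eqref{sys},
with
\begin{gather*}
\cC U=(Z_1,Z_2,Z_3,Z_4)=\big(\sqrt{2\nu}\,\mathbb Dv,\ \sqrt\kappa\,\nabla\theta,\
\sqrt\eta\,\curl h,\ \dv h\big),\\
B=\diag(I,\ \theta^{-1}I,\ I,\ 1).
\end{gather*}
The only nonzero component of $G$ is
$\theta^{-1}(|Z_1|^2+|Z_3|^2)+\theta^{-2}|Z_2|^2$. This proves (H1).

The conservation of mass, momentum, total energy and mean magnetic field shows
that the integral of
\[
q=\Big(\rho-1,\ \ \rho v,\ \
c_v(\rho\theta-1)+\tfrac12\rho|v|^2+\tfrac12|h|^2,\ \ h\Big)
\]
is constant when $\dv b=0$. The matrix $q'(0)$ is invertible. So (H3) holds, and
the data in the statement are admissible.

To check (H2), let $\xi=k/|k|$ and $z=(z_\rho,z_v,z_\theta,z_h)$. Then
\begin{align*}
(A(\xi)z)_\rho&=\xi\cdot z_v, &
(A(\xi)z)_v&=\big(R(z_\rho+z_\theta)+\bar b\cdot z_h\big)\xi
 -(\bar b\cdot\xi)z_h,\\
(A(\xi)z)_\theta&=(R/c_v)\,\xi\cdot z_v, &
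(A(\xi)z)_h&=(\xi\cdot z_v)\bar b-(\bar b\cdot\xi)z_v .
\end{align*}
Let $S$ denote the left side of (H2). We say that a quantity is controlled if its
modulus is at most $CS$.

Suppose first that $\eta>0$. Then the $\theta$ and $h$ components of $z$,
$A(\xi)z$ and $A(\xi)^2z$ are controlled. Those of $A(\xi)z$ control
$\xi\cdot z_v$ and $(\bar b\cdot\xi)z_v$. The $\theta$ component of $A(\xi)^2z$
controls $\xi\cdot(A(\xi)z)_v$, and hence $z_\rho$.

Suppose next that $\nu>0$. The symbol of $\mathbb D$ is injective, so $z_v$,
$z_\theta$, $\xi\cdot z_h$ and $(A(\xi)z)_v$ are controlled. The part of
$(A(\xi)z)_v$ orthogonal to $\xi$ then controls $(\bar b\cdot\xi)z_h$. Its part
along $\xi$ gives $|z_\rho|\le C(S+|z_h|)$.

In both cases $|\bar b\cdot\xi||z|\le CS$. Thus (H2) holds with $r=r_0+1$.

\smallskip
(ii) We delete $h$ from the preceding argument. Now $z_v$, $z_\theta$ and
$(A(\xi)z)_v=R(z_\rho+z_\theta)\xi$ are controlled, so (H2) holds with $r=0$.

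\smallskip
In all three cases the conclusion follows from Theorem \ref{main}.
\end{proof}

\section{The necessity of the hypotheses}\label{sec:nec}

This last section shows that (H2) cannot be weakened and that the restriction on
$V$ cannot be removed. We first consider the linearization of \eqref{sys},
normalized as in Section \ref{sec:l2}:
\begin{equation}\label{lin}
\partial_tU+iHU+\cC^*(aB(0)\cC U)=0 .
\end{equation}

\begin{proposition}\label{nec}
Assume {\rm(H1)} and \eqref{cut}, and let $V$ satisfy \eqref{dio}. Then {\rm(H2)}
holds for some $r$ if and only if there are $s,\vartheta,C>0$ such that
\begin{equation}\label{lindec}
\nm{U(t)}\le C(1+t)^{-\vartheta}\nm{U_0}_s
\end{equation}
for all smooth solutions of \eqref{lin} with $\hat U_0(0)=0$. In particular, the
validity of such an estimate does not depend on the choice of $a$.
\end{proposition}

\begin{proof}
Assume (H2), and let $q$ be the orthogonal projection onto $\ker\cC_0$. The mean
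of $\cC^*f$ lies in the range of $\cC_0^T$ for every $f$, so \eqref{lin}
conserves $\int q(U)\,dx$. Theorem \ref{main} and linearity give \eqref{lindec}.

Conversely, assume \eqref{lindec}. It extends to complex solutions. Let $k\ne0$
and $|z|=1$, and let $S$ be the left side of (H2). Let $U$ solve \eqref{lin} with
$U_0=ze^{ik\cdot x}$, and compare it with the free wave $W=e^{-itH}U_0$. The
energy estimate for $U-W$ gives
\[
\nm{U(T)-W(T)}^2\le C\int_0^T\big|\cC(k)e^{-itA(k)}z\big|^2dt .
\]
We apply Newton's interpolation formula to $\lambda\mapsto e^{-it|k|\lambda}$ at
the eigenvalues of $A(k/|k|)$, which are real and bounded. It expresses
$e^{-itA(k)}$ as a polynomial in $A(k/|k|)$ of degree less than $n$, with
coefficients $O((1+t|k|)^{n-1})$. So the integrand is at most
$C(1+t|k|)^{2n-2}S^2$. Take $T=C_1|k|^{s/\vartheta}$, with $C_1$ so large that
$\nm{U(T)}\le\frac12$. Since $\nm{W(T)}=1$, we get
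\[
\tfrac14\le CT(1+T|k|)^{2n-2}S^2 .
\]
This is (H2) for some $r$.
\end{proof}

We finish with the exceptional velocities. Let $c_s(\rho)=\sqrt{p'(\rho)}$ be the
sound speed in \eqref{euler}.

\begin{proposition}\label{shock}
Suppose that $(\rho c_s)'(1)\ne0$, and that $a$ vanishes on a slab $\{x_1\in I\}$,
where $I$ is an open interval. If $V_1=-c_s(1)$, then there are data with the
mass of $(1,V)$, arbitrarily close to $(1,V)$ in $C^\infty$, whose solutions to
\eqref{euler} blow up in $C^1$ in finite time.
\end{proposition}

\begin{proof}
We use a classical simple wave. Put
\[
\varphi(\rho)=\int_1^\rho\frac{c_s(y)}{y}\,dy,\qquad
\Lambda(\rho)=V_1+\varphi(\rho)+c_s(\rho).
\]
Then $\Lambda(1)=0$ and $\Lambda'(1)\ne0$. If $\rho(t,x_1)$ solves
$\partial_t\rho+\Lambda(\rho)\partial_1\rho=0$, then $\rho$ and
$u=V+\varphi(\rho)e_1$ solve the Euler equations without friction. Take
$\rho_0=1+\epsilon f(x_1)$, where $f\in C_c^\infty(I)$ is nonzero and has mean
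zero, and $\epsilon>0$ is small. The characteristics that start outside the
support of $f$ are stationary. So $u-V$ stays supported in the slab while the
solution is smooth, and the friction term vanishes identically. The function
$\Lambda(\rho_0)$ is periodic and not constant. Hence $\partial_1\rho$ blows up
at the finite time $-1/\min\partial_1\Lambda(\rho_0)$.
\end{proof}

\end{document}
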